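\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rc}{\check{\mathrm R}}
\newcommand{\tr}{\mathrm{Tr}}
\begin{document}

\begin{center}
{\large The matrix product eigenstates of the spin-$\frac12$ XYZ chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all eigenstates of the closed spin-$\frac12$ XYZ chain with real couplings that are matrix product states with periodic tensors. Apart from fully polarized states, they exist precisely when $(0,J_xJ_yJ_z)$ is a point of finite order $N$ on the cubic $y^2=(x+J_x^2)(x+J_y^2)(x+J_z^2)$. They all have the energy of Baxter's spin helix. The indecomposable ones have bond dimension $N^{n-1}$ and are given by an explicit interpolation formula with $n$ nodes, and every $n\geq1$ occurs. In particular, the isotropic chain has no such eigenstates other than the ferromagnetic ones.
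\end{abstract}

\centerline{Keywords: XYZ Chain, Matrix Product States, Yang-Baxter Equation}

\section{Introduction}

Matrix product states describe many of the exact eigenstates of spin chains that can be written down for arbitrary length \cite{FNW,CPSV}. Which of them are eigenstates of a given Hamiltonian is a much harder question than how to find a Hamiltonian for a given state. We consider it for a ring of $L$ spins with local space $V=\mathbb C^2$ and Hamiltonian
\begin{equation}
\mathrm H=\sum_{j=1}^L h_{j,j+1},\qquad h=J_x\,\sigma^x\otimes\sigma^x+J_y\,\sigma^y\otimes\sigma^y+J_z\,\sigma^z\otimes\sigma^z .
\end{equation}
The couplings are real and at most one of them vanishes. This leaves out only the cases in which $\mathrm H$ is diagonal in a product basis.

Let $M=\bigoplus_{j\in\mathbb Z/p}M_j$ be a graded space of finite dimension. A tensor of period $p$ is a pair $A=(A^1,A^2)$ of operators that map each $M_j$ to $M_{j+1}$. For $L$ divisible by $p$ it defines the vector
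\begin{equation}\label{MPS}
\Psi_L^{a_1\cdots a_L}=\tr_{M_0}\left[A^{a_1}\cdots A^{a_L}\right].
\end{equation}
The numbers $\dim M_j$ are the bond dimensions. The tensor is \emph{normal} if, for all $j$ and all large $\ell$, the products of $\ell$ of its components span $\mathrm{Hom}(M_j,M_{j+\ell})\neq0$. Every vector (\ref{MPS}) is a linear combination of normal ones \cite{CPSV}. We call a normal tensor an \emph{eigenstate} if $\Psi_L$ is an eigenvector of $\mathrm H$ for infinitely many $L$.

For bond dimension one the situation is well understood. Besides the polarized states there are the spin helices, found by Baxter \cite{BAX73} and extended to any spin by Granovskii and Zhedanov \cite{GZ}. Product eigenstates of XXZ magnets were classified in \cite{GRSP}, and \cite{HEL} covers the XYZ case and the recent literature.

For larger bond dimension, the known criterion is the equation
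\begin{equation}\label{DEHP}
h\,AA=YA-AY+\varepsilon\,AA ,
\end{equation}
where $Y$ is a second tensor. Here and below, juxtaposition means tensor product on $V$ and composition on $M$. This equation goes back to \cite{DEHP}, and Garre Rubio, Moln\'ar, Schuch and Verstraete proved that it is also necessary \cite{GMSV}. Gehrmann and Essler solved it for several models and pointed out that finding its solutions is a non-trivial problem \cite{GE}. For integrable chains, representations of the Zamolodchikov-Faddeev algebra are known to supply solutions \cite{SW}. At roots of unity the helices lie in exponentially large multiplets \cite{DFM}, and in the XXZ case entangled members can be produced with the cyclic transfer matrices of \cite{BS}. Bethe vectors have a matrix product form too \cite{KM}, but it needs a boundary matrix and a bond dimension that grows with the number of magnons. To our knowledge, the list of normal solutions of (\ref{DEHP}) was not known even for the isotropic chain.

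Here we obtain this list for all couplings. The answer depends on the order $N\in\{2,3,\dots,\infty\}$ of the point $(0,J_xJ_yJ_z)$ in the group of smooth points of the cubic
\begin{equation}\label{CUBIC}
y^2=(x+J_x^2)(x+J_y^2)(x+J_z^2).
\end{equation}
For $N=\infty$ there is nothing besides the polarized states. For finite $N$ there is one explicit family for each bond dimension $1,N,N^2,\dots$, and there are no other eigenstates.

Section \ref{chain} collects the facts we need about the chain and about normal tensors. In Section \ref{exch} we prove that every eigenstate extends to a solution of an exchange relation with a spectral parameter. In Section \ref{sep} we eliminate the $\mathrm R$-matrix from that relation and settle the case $N=\infty$. Section \ref{fin} treats finite $N$. The classification is stated in Section \ref{res}, and Section \ref{con} contains our conclusions. Three appendices complete the proofs.

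\section{The XYZ Chain}\label{chain}

\subsection{Normal tensors}

A normal tensor has the following standard properties \cite{FNW,CPSV}.

$\bullet$ (N1) It leaves no graded subspace invariant other than $0$ and $M$. Nearby tensors are normal too.

$\bullet$ (N2) If operators $W_j$ on $M_j$, $j\in\mathbb Z$, satisfy $W_{j+1}A=AW_j$, they all equal the same scalar.

$\bullet$ (N3) After a change of basis and a rescaling, $\sum_aA^{a\dagger}A^a=1$. The map $\mathbb E(W)=\sum_aA^{a\dagger}WA^a$ on operators of degree zero then has $1$ as an algebraically simple eigenvalue.

For a two-site tensor $X=(X^{ab})$ of degree two, let $\Phi_L(X)$ be the sum of the $L$ vectors obtained from (\ref{MPS}) by replacing two neighbouring factors by $X$. Thus $\mathrm H\Psi_L=\Phi_L(hAA)$. We shall need the following form of the criterion of \cite{GMSV}, which is proved in Appendix A.

$\bullet$ (N4) If $\Phi_L(X)\in\mathbb C\Psi_L$ for infinitely many $L$, then $X=YA-AY+\varepsilon AA$ for a tensor $Y$ and a number $\varepsilon$.

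In particular, an eigenstate gives an eigenvector for every $L$ divisible by $p$.

\subsection{The three branches}

A global rotation permutes the couplings. A rotation by $\pi$ of every second spin reverses two of their signs, and at worst doubles the period of a tensor. Up to these operations and an overall factor there are three branches.

$\bullet$ The elliptic branch, where the $J_\alpha^2$ are distinct. With the Jacobi functions $\theta_k(u)=\theta_k(u|\tau)$ we put $\theta=\theta_1$, $\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z$ and
\[
(J_x,J_y,J_z)=\left(\frac{\theta_4(\eta)}{\theta_4(0)},\frac{\theta_3(\eta)}{\theta_3(0)},\frac{\theta_2(\eta)}{\theta_2(0)}\right).
\]
The $J_\alpha^2$ are proportional to the differences $\wp(\eta)-e_\alpha$, so any basis of the period lattice can be used.

$\bullet$ The trigonometric branch, where $\theta(u)=\sin u$, $\Lambda=\pi\mathbb Z$ and $J=(1,1,\cos\eta)$.

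$\bullet$ The rational branch, where $\theta(u)=u$, $\Lambda=0$, $\eta=1$ and $J=(1,1,1)$.

In every case $\eta\notin\Lambda$. The smooth points of (\ref{CUBIC}) form the group $\mathbb C/\Lambda$, and $N$ is the order of $\eta$ in it. When $N$ is finite we choose the basis of $\Lambda$ so that $\eta=\pi k/N$ with $k$ prime to $N$.

The elliptic $\mathrm R$-matrix is \cite{BAX,TF}
\[
\mathrm R(u)=\frac{\theta(\eta)}2\sum_{\alpha=0,x,y,z}w_\alpha(u)\,\sigma^\alpha\otimes\sigma^\alpha ,
\]
where $w_0,w_x,w_y,w_z$ are the ratios $\theta_k(u+\frac\eta2)/\theta_k(\frac\eta2)$ for $k=1,4,3,2$. On the other branches it degenerates to the six-vertex matrix with weights $\theta(u+\eta),\theta(u),\theta(\eta)$. Let $\mathcal P$ be the permutator and $\Rc=\mathcal P\mathrm R$. This matrix is symmetric, solves the Yang-Baxter equation, and satisfies
\begin{gather}
\Rc(0)=\theta(\eta),\qquad 2\Rc'(0)=\theta'(0)h+\theta'(\eta),\qquad \Rc(-\eta)=\theta(\eta)(1-\mathcal P),\label{R1}\\
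\Rc(u)\Rc(-u)=\rho(u):=\theta(\eta+u)\theta(\eta-u),\qquad \mathrm R(u-\eta)^{t_1}=-\sigma^y_1\mathrm R(-u)\sigma^y_1,\label{R2}\\
\mathrm R(u+\omega)=\chi_\omega(u)\,\sigma^\omega_1\mathrm R(u)\sigma^\omega_1,\qquad \chi_\omega(u)=\theta(u+\omega+\tfrac\eta2)/\theta(u+\tfrac\eta2).\label{R3}
\end{gather}
In (\ref{R3}) the period $\omega$ is $\pi$ or $\pi\tau$, and $\sigma^\omega$ is $\sigma^z$ or $\sigma^x$ respectively.

The transfer matrix $\mathrm T(u)$ has entries $\sum_b\prod_j\Rc(u)^{a_jb_j}_{b_{j-1}a_j'}$ with $b_0=b_L$. Baxter's theorem says that two such matrices commute when their weights give the same ratios of the three numbers $w_0^2+w_\alpha^2-w_\beta^2-w_\gamma^2$, where $\{\alpha,\beta,\gamma\}=\{x,y,z\}$ \cite{BAX}. For us these ratios are $J_x:J_y:J_z$, which are real. The adjoint $\mathrm T(u)^\dagger$ has weights proportional to $(\bar w_0,-\bar w_x,-\bar w_y,-\bar w_z)$, so it commutes with every $\mathrm T(v)$. Hence the $\mathrm T(u)$ are simultaneously diagonalizable. This is the only use we make of the reality of the couplings.

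\section{The Exchange Relation}\label{exch}

From now on $A$ is an eigenstate. We shall prove that $A=A(0)$ for an entire family of tensors with
\begin{equation}\label{ZF}
\Rc(u-v)\,A(u)A(v)=\theta(u-v+\eta)\,A(v)A(u).
\end{equation}
Conversely, by (\ref{R1}) the derivative of (\ref{ZF}) at $u=v=0$ is an equation of the form (\ref{DEHP}). It gives
\begin{equation}\label{ENERGY}
\mathrm H\Psi_L=L\,\frac{\theta'(\eta)}{\theta'(0)}\,\Psi_L .
\end{equation}

\subsection{Construction order by order}\label{order}

In this subsection we divide $\Rc$ by $\theta(\eta)$. We look for formal series $A(u)=A+\cdots$ and $\lambda(u,v)=1+\cdots$ for which
\[
\Omega(u,v)=\Rc(u-v)A(u)A(v)-\lambda(u,v)A(v)A(u)
\]
vanishes. For the related problem of recovering an $\mathrm R$-matrix from one local condition, see \cite{SSI}. Suppose that $\Omega$ has no terms of total degree less than $d$, and let $\Omega_d$ be its part of degree $d$.

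We reverse the order of $A(u)A(v)A(w)$ with each side of the Yang-Baxter equation and compare the terms of degree $d$. The result is
\[
\delta A=A\delta,\qquad \delta=\Omega_d(u,v)+\Omega_d(v,w)-\Omega_d(u,w).
\]
Contracting the first index with $A^{a\dagger}$ gives $\delta=ZA$ for a one-site tensor $Z$. The images of $A$ span $M$, so it follows that $ZA=AZ$. The same step now gives $Z=WA$ with $WA=AW$, and by (N2) $\delta$ is a multiple of $AA$. We set $w=0$ and absorb that multiple in $\lambda$, to obtain
\[
\Omega_d(u,v)=(u^d-v^d)X .
\]
Adding $u^dY$ to $A(u)$ changes $X$ by $YA-AY$. By (N4), the induction therefore continues provided that $\Phi_L(X)\in\mathbb C\Psi_L$ for infinitely many $L$. For $d=1$ this is our hypothesis.

Let $d\geq2$ and $L>d$. On $V^*\otimes M$ we introduce the maps
\begin{gather}
B^a(\langle b|\otimes m)=\sum_{a',b'}\Rc(u)^{ab}_{a'b'}\,\langle a'|\otimes A^{b'}(v)m,\label{B}\\
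\kappa(\langle b|\otimes m)=A^b(u+v)m,\qquad \Omega^a(\langle b|\otimes m)=\Omega^{ab}(u+v,v)m .\nonumber
\end{gather}
They satisfy $\kappa B^a=\lambda(u+v,v)A^a(v)\kappa+\Omega^a$. Let $\Psi(v)$ be the vector (\ref{MPS}) built from $A(v)$. The trace of $B^{a_1}\cdots B^{a_L}$ over $V^*\otimes M_0$ is $\mathrm T(u)\Psi(v)$.

The map $\kappa$ is onto at $u=v=0$, so it has a graded right inverse $S$. The operators $B^a-S\Omega^a$ preserve $\ker\kappa$ and induce $\lambda A^a(v)$ on the quotient. At the origin $B^a=\langle a|\otimes\kappa$ vanishes on $\ker\kappa$, so the kernel contributes to the trace only in degree at least $L$. Restoring the term $S\Omega^a$ to first order inserts $\Omega_d$ on two neighbouring sites. Hence, up to terms of degree greater than $d$,
\begin{equation}\label{TPSI}
\mathrm T(0)^{-1}\mathrm T(u)\Psi(v)=\Gamma(u,v)\Psi(v)+\left[(u+v)^d-v^d\right]\Phi_L(X),
\end{equation}
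where $\Gamma(u,v)=\lambda(u+v,v)^L$.

Project (\ref{TPSI}) on the joint eigenspace where $\mathrm T(0)^{-1}\mathrm T(u)$ has eigenvalue $\nu(u)$. Call $\Psi_\nu$ and $\Phi_\nu$ the components of $\Psi_L$ and $\Phi_L(X)$. At $v=0$ we find $\Phi_\nu=0$ if $\Psi_\nu=0$. Otherwise we find
\[
\nu(u)-\Gamma(u,0)=c_\nu u^d+O(u^{d+1}),\qquad \Phi_\nu=c_\nu\Psi_\nu .
\]
Since $d\geq2$, the terms linear in $v$ then give
\[
-\partial_v\Gamma(u,0)=d\,c_\nu u^{d-1}+O(u^d).
\]
So $c_\nu$ does not depend on $\nu$, and $\Phi_L(X)\in\mathbb C\Psi_L$. This completes the induction.

We now restore the normalization of $\Rc$. Any solution $Y$ of
\begin{equation}\label{ONE}
\Rc(u)\,YA=\lambda\,AY
\end{equation}
is an eigenvector, with eigenvalue $\lambda$, of the operator
\[
\mathcal K(u)Y=\sum_aA^{a\dagger}\left(\Rc(u)YA\right)^{a\,\cdot}.
\]
The non-zero spectrum of $\mathcal K(0)$ is that of $\theta(\eta)\mathbb E$. By (N3), $A(u)$ is the perturbation of the eigenvector of a simple eigenvalue. After multiplication by a scalar series it therefore converges, and so does $\lambda(u,v)$.

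\subsection{The scalar factor}\label{scalar}

We regard $M$ as a graded module over the free algebra on two generators. Write $M[\mu]$ for the module with generators $\mu A^a$, with a shift of grading where needed. Write $W(u)$ for $V^*\otimes M$ with the generators (\ref{B}) at $v=0$.

A non-zero solution of (\ref{ONE}) with $\lambda\neq0$ makes $M[\lambda]$ a quotient of $W(u)$. By unitarity it also satisfies $\Rc(-u)AY=(\rho(u)/\lambda)YA$. By the crossing relation in (\ref{R2}), $W(u-\eta)$ is isomorphic to $V\otimes M$ with $b$-th generator
\[
|b'\rangle\otimes m\mapsto-\sum_{a,a'}\Rc(-u)^{ab}_{a'b'}|a\rangle\otimes A^{a'}m .
\]
Hence $m\mapsto\sum_b|b\rangle\otimes Y^bm$ gives an embedding
\begin{equation}\label{SUB}
M[-\rho(u)/\lambda]\subset W(u-\eta).
\end{equation}

Looking at the eigenvalues of a fixed non-nilpotent product of generators, we get two further facts. If $M[\mu]$ is a subquotient of a module whose generators have norm at most $C$, then $|\mu|\leq\mathrm{const}\cdot C$. If $M[\mu]\simeq M[\mu']$, then $|\mu|=|\mu'|$. When the isomorphism preserves the grading, (N2) gives $\mu^p=\mu'^p$.

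Let $\lambda(u)=\lambda(u,0)$. For small $u$, let $K(u)$ be the kernel of $W(u)\to M[\lambda(u)]$. The generators are $O(u)$ on $K(u)$.

Consider all non-zero analytic germs $\lambda$ for which (\ref{ONE}) has a non-zero analytic solution. They are eigenvalues of the entire matrix $\mathcal K(u)$. They are thus locally bounded, and they continue, keeping this property, along all paths that avoid a discrete set. Let $F_1,\dots,F_b$ be their distinct $p$-th powers. The product of the $F_i$ is entire, and by (\ref{SUB}) so is $\rho^{bp}/\prod F_i$. Since $\rho(0)\neq0$, every $F_i$ stays away from zero near $u=0$. But a branch different from $\lambda(u)^p$ would come from a quotient of $K(u)$, and so would tend to zero. Therefore $b=1$, and both $F=\lambda(u)^p$ and $\rho^p/F$ are entire.

By (\ref{R3}), $\lambda(u+\omega)/\chi_\omega(u)$ is again one of these germs, so
\begin{equation}\label{FPER}
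F(u+\omega)=\chi_\omega(u)^pF(u).
\end{equation}
On the elliptic branch this shows that $F$ has $p$ zeros modulo $\Lambda$. On the other branches, $F$ and $\rho^p/F$ grow no faster than $\|\Rc\|^p$. They are therefore polynomials in $u$, or in $e^{\pm\ii u}$, of degree at most $p$. In all cases
\[
F(u)=C\,e^{pcu}\,\theta(u+\eta)^{i}\,\theta(u-\eta)^{p-i},\qquad 0\leq i\leq p ,
\]
with $c=0$ off the elliptic branch. If $2\eta\in\Lambda$ we may take $i=p$.

Suppose that $2\eta\notin\Lambda$. By (\ref{SUB}), $W(u)$ contains $M[\mu(u)]$, where $\mu(u)^p=\pm\rho(u+\eta)^p/F(u+\eta)$ has a zero of order $i$ at $u=0$. For small $u$ this simple submodule either lies in $K(u)$ or maps isomorphically onto $M[\lambda(u)]$. In the first case $\mu=O(u)$ and $i=p$. In the second $|\mu|=|\lambda|$ and $i=0$.

Thus $\lambda(u)$ is a constant times $e^{cu}\theta(u\pm\eta)$, and by (\ref{FPER}) it belongs to a countable set of functions. For small $v$ the same reasoning applies to the normal tensor $A(v)$ and the function $\lambda(u+v,v)$. By continuity in $v$ we conclude that $\lambda(u,v)=\lambda(u-v)$.

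\subsection{Continuation}

With this $\lambda(u)$, equation (\ref{ONE}) is a linear system with entire coefficients. Its solution space is one-dimensional for generic $u$. We choose $A(u)$ to be an entire solution that vanishes nowhere. It is unique up to an entire factor without zeros, and it satisfies $\Omega(u,v)=0$ for all $u$ and $v$.

Fix $u$, and choose a small $v$ with $\Rc(u-v)$ invertible and $\lambda(u-v)\neq0$. The relation shows that the common kernel of $A^1(u),A^2(u)$ is invariant under $A(v)$, and so is the sum of their images. By (N1) we obtain the following.

$\bullet$ (P1) For every $u$, the components of $A(u)$ have no common kernel, and their images span $M$.

We can now exclude $i=0$. In that case $\lambda(-\eta)\neq0$, and the last formula in (\ref{R1}) gives $A^aA^b(-\eta)=\epsilon^{ab}Z$, with $\epsilon^{ab}$ the antisymmetric symbol. By (P1) the operator $Z$ is injective. The block matrix $(A^aA^b(-\eta))$ is then invertible on $M\oplus M$, although it factors through $M$. This is impossible, so $\lambda(u)=e^{cu}\theta(u+\eta)$.

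On the elliptic branch, (\ref{FPER}) says that $e^{pcu}[\theta(u+\eta)/\theta(u+\frac\eta2)]^p$ is an elliptic function. Abel's theorem then requires
\begin{equation}\label{ABEL}
p\eta\in2\Lambda .
\end{equation}
So $N$ is finite. With $\eta=\pi k/N$ the power of the bracket is itself elliptic, whence $c=0$. This proves (\ref{ZF}) on all branches.

Finally, by (\ref{R3}) the tensor $\sigma^\omega A(u+\omega)$ solves (\ref{ONE}) with $\lambda(u)$ replaced by $\zeta\lambda(u)$, where $\zeta^p=1$, and $\zeta=1$ if $\omega=\pi$. The factor $\zeta$ is removed by a rescaling on each $M_j$. Uniqueness of the solution gives the following.

$\bullet$ (P2) On each $M_j$, $A(u+\omega)$ equals $\sigma^\omega A(u)$ times an entire scalar function without zeros.

\section{The Separated Relations}\label{sep}

\subsection{Elimination of the R-matrix}

On the elliptic and trigonometric branches we use Baxter's vectors, which are respectively
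\[
\phi(t)=\left(\theta_2(t|2\tau),\theta_3(t|2\tau)\right),\qquad \phi(t)=(e^{\ii t},1).
\]
They are $2\pi$-periodic, and $\phi(t+\omega)$ is proportional to $\sigma^\omega\phi(t)$. With $\phi^\perp=(\phi_2,-\phi_1)$ we have
\begin{equation}\label{PAIR}
\phi(t')\cdot\phi^\perp(t)=\theta\!\left(\tfrac{t-t'}2\right)\tilde\theta\!\left(\tfrac{t+t'}2\right),
\end{equation}
where $\tilde\theta=\theta$ on the elliptic branch and $\tilde\theta(w)=-2\ii e^{\ii w}$ on the trigonometric one. They satisfy \cite{BAX73,TF}
\begin{equation}\label{VAC}
\Rc(w)\,\phi(s+\eta)\otimes\phi(s-w)=\theta(w+\eta)\,\phi(s-w+\eta)\otimes\phi(s),
\end{equation}
and the same holds for $\phi(-t)$ in place of $\phi(t)$.

Put $a(t,u)=\phi(t)\cdot A(u)$. Since $\Rc$ is symmetric, we can contract (\ref{ZF}) with the vectors in (\ref{VAC}). The $\mathrm R$-matrix drops out, and for both signs we obtain
\begin{equation}\label{S}
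a(t\pm u,u)\,a(t\pm v\pm\eta,v)=a(t\pm v,v)\,a(t\pm u\pm\eta,u).
\end{equation}
We refer to these relations as $(S_\pm)$. For commuting weights, antisymmetric bilinear relations of this kind are solved by separating the two spectral labels, as in \cite{MAR}. In Section \ref{fin} we do this for operators.

On the trigonometric branch we may take $A(u)$ to be a Laurent polynomial in $e^{\ii u}$. By (P2) its two components have opposite parity. After a spin reversal, if necessary, the highest power occurs in $A^1$. Multiplying by a monomial, we can write
\[
A(u)=\left(\alpha(z),\,e^{-\ii u}\beta(z)\right),\qquad z=e^{2\ii u},\qquad q=e^{\ii\eta}.
\]
Here $\alpha$ and $\beta$ are polynomials with $\deg\beta\leq\deg\alpha$ that do not both vanish at $z=0$. The relations (\ref{S}) say that $[\alpha(z),\alpha(w)]=[\beta(z),\beta(w)]=0$, and that both
\begin{equation}\label{SPOL}
z\alpha(z)\beta(w)+qw\beta(z)\alpha(w)\qquad\mbox{and}\qquad q\alpha(z)\beta(w)+\beta(z)\alpha(w)
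\end{equation}
are symmetric in $z$ and $w$.

The leading coefficient $\alpha_\infty$ of $\alpha$ therefore commutes with $\alpha$ and obeys $\alpha_\infty\beta=q\beta\alpha_\infty$. If $\beta(0)=0$, we also get $\beta\alpha(0)=q\alpha(0)\beta$. By (N1), $\alpha_\infty$ is invertible, and so is $\alpha(0)$ when $\beta(0)=0$.

\subsection{Anisotropy of infinite order}\label{inf}

Let $N=\infty$. The elliptic branch is excluded by (\ref{ABEL}).

On the trigonometric branch, choose an eigenvalue $\zeta$ of $\alpha_\infty^p$ such that $q^p\zeta$ is not an eigenvalue. Its eigenspace is graded, is preserved by $\alpha$ and is annihilated by $\beta$. So $\beta=0$, and normality forces $\dim M_j=1$. The state is fully polarized along the $z$ axis.

On the rational branch we take $A(u)$ to be a polynomial. With $w=u-v$, relation (\ref{ZF}) reads
\[
wA^b(u)A^a(v)+A^a(u)A^b(v)=(w+1)A^a(v)A^b(u).
\]
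The two leading coefficients commute with $A(v)$. By (N1) and (N2) they are multiples of one invertible operator $Z$. Using the $\mathrm{GL}(2)$ invariance, we may assume that $A^1(u)=u^lZ+u^{l-1}Z_1+\cdots$ and $\deg A^2<l$. The next order in $u$ shows that $Q=Z^{-1}Z_1$ commutes with $A^1$ and that $[Q,A^2]=A^2$. Choose an eigenvalue $\zeta$ of $Q$ such that $\zeta+1$ is not one. The same argument gives $A^2=0$, and the state is again fully polarized.

\section{Anisotropy of Finite Order}\label{fin}

Now let $\eta=\pi k/N$. We diagonalize one component of $A(u)$ and evaluate the other at its zeros, as in Sklyanin's separation of variables \cite{SKL}. The main point is to show that the component can always be chosen so that the zeros are in general position.

\subsection{Invertibility}

$\bullet$ (P3) For every $u$, the operator $a(t,u)$ is invertible for generic $t$.

Suppose instead that $K(t)=\ker a(t,u)$ is non-zero for all $t$. By $(S_\pm)$, the operator $a(t\pm(v-u),v)$ maps $K(t)$ into $K(t\mp\eta)$. Fix $t_1$, and a small $v$ with $v-u\notin\Lambda$. Outside a countable set of $t$, which we take to be stable under shifts by $\eta$, the two vectors $\phi(t\pm(v-u))$ are independent, and so are $\phi(t)$ and $\phi(t_1)$.

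The sum of the $K(t)$ over the remaining $t$ is invariant under $A(v)$, so it is all of $M$. For $m$ in one of these $K(t)$, both components of $A(u)m$ are multiples of $a(t_1,u)m$. By (P1), $a(t_1,u)$ is then onto, which contradicts $K(t_1)\neq0$.

\subsection{The divisors}

Write $a_s(u)=a(s+u,u)$. Choose $s$ so that all the operators $a_{s+\ell\eta}(0)$, $\ell\in\mathbb Z$, are invertible. By $(S_+)$, the product
\[
a_s(0)^{-1}a_s(u)\,a_s(0)^{-1}a_s(v)=a_s(0)^{-1}a_{s-\eta}(0)^{-1}\,a_{s-\eta}(u)a_s(v)
\]
is symmetric in $u$ and $v$. The operators $a_s(0)^{-1}a_s(u)$ thus commute and have a common eigenvector in $M_0$.

We say that a non-zero homogeneous vector $m$ is \emph{$s$-separated with profile $f$} if
\[
a_s(u)m=f(u)m'\qquad\mbox{for all }u,
\]
with $f$ scalar and $m'$ independent of $u$. Separated vectors with non-proportional profiles are linearly independent. By (P2), the zeros of $f$ form a divisor on $\mathbb C/\Lambda$. At a zero $x$ we can write
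\[
A(x)m=\phi^\perp(s+x)\otimes m_x ,
\]
and $m_x\neq0$ by (P1). These vectors have three properties.

$\bullet$ (D1) The vector $m'$ is $(s-\eta)$-separated with profile $f$.

$\bullet$ (D2) The vector $m_x$ is $(s+\eta)$-separated with profile $f(u)\theta(u-x+\eta)/\theta(u-x)$.

$\bullet$ (D3) If $x$ and $y$ are zeros of $f$ that differ modulo $\Lambda$, then $(m_x)_y=(m_y)_x$.

For (D1), apply $(S_+)$ to $m$. It gives $f(v)a_{s-\eta}(u)m'=f(u)a_{s-\eta}(v)m'$.

For (D2), put $t=s+\eta+2u$ and $v=x$ in $(S_-)$, so that
\[
a_{s+\eta}(u)\,a(s+2u-x,x)\,m=f(u)\,a(s+\eta+2u-x,x)\,m' .
\]
By (\ref{PAIR}) and (D1), and after cancelling $\tilde\theta(u+s)$, this becomes
\[
\theta(u-x)\,a_{s+\eta}(u)m_x=f(u)\theta(u-x+\eta)\,(m')_x .
\]

For (D3), apply $(S_+)$ at $u=y$, $v=x$ to $m$. The left side is $(m_x)_y$ times
\[
\theta\!\left(\tfrac{s-t-\eta}2\right)\theta\!\left(\tfrac{s-t+\eta}2\right)\tilde\theta\!\left(\tfrac{s+t+\eta}2+x\right)\tilde\theta\!\left(\tfrac{s+t+\eta}2+y\right),
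\]
and this factor is symmetric in $x$ and $y$.

\subsection{The averaged operators}

The following products are analogous to the averages used for cyclic monodromy matrices \cite{TAR}:
\[
\mathcal A(t,u)=a(t-2(N-1)\eta,u-(N-1)\eta)\cdots a(t-2\eta,u-\eta)\,a(t,u).
\]
By (\ref{R1}) and (\ref{ZF}), the tensor $A(u-(N-1)\eta)\cdots A(u)$ is symmetric in its $N$ indices. So $\mathcal A$ depends on $t$ only through the symmetric product of the vectors $\phi(t-2l\eta)$, $l\in\mathbb Z/N$. In particular, it is $2\eta$-periodic in $t$.

Evaluate this symmetric product on $\phi^\perp(t')$, using (\ref{PAIR}) and
\[
\prod_{l=0}^{N-1}\theta_1(u+l\eta|\tau)=\mathrm{const}\cdot\theta_1(Nu|N\tau).
\]
The result shows that $\mathcal A(t,u)$ is linear in
\[
\Xi(t)=\left(\theta_2(Nt|2N\tau),\theta_3(Nt|2N\tau)\right),\qquad\mbox{respectively}\qquad \Xi(t)=(e^{\ii Nt},1).
\]

By $(S_+)$, the spectral arguments in $a_{s-N\eta}(u_N)\cdots a_s(u_0)$ may be permuted freely. The relation $(S_-)$ has a similar consequence. We obtain, for both signs,
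\[
a(t\pm(v-u)\mp N\eta,v)\,\mathcal A(t,u)=\mathcal A(t-\eta,u)\,a(t\pm(v-u),v).
\]
Now $\phi(t\pm N\eta)=D\phi(t)$ with $D=\mathrm{diag}((-1)^k,1)$, and the two vectors $\phi(t\pm(v-u))$ are generically independent. Hence
\[
DA(v)\,\mathcal A(t,u)=\mathcal A(t-\eta,u)\,A(v).
\]
The restrictions of $\mathcal A(t-j\eta,u)$ to the spaces $M_j$ therefore intertwine $A$ with $DA$. By (P3) they are generically invertible, and by (N2) any two such intertwiners are proportional. We conclude that on each $M_j$
\begin{equation}\label{CENT}
\mathcal A(t,u)=\left(\Xi(t)\cdot g_j(u)\right)Z_j ,
\end{equation}
where $Z_j:M_j\to M_{j+N}$ is a fixed isomorphism and $g_j$ is an entire function with values in $\mathbb C^2$. By (P3), $g_j$ vanishes nowhere.

Let $m\in M_0$ be $s$-separated with profile $f$. From (D1) and (\ref{CENT}) we get
\begin{equation}\label{NORM}
\prod_{l=0}^{N-1}f(u-l\eta)=\mathrm{const}\cdot E(s,u),\qquad E(s,u)=\Xi(s+u)\cdot g_0(u).
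\end{equation}
We claim that $E(s,\cdot)$ has only simple zeros, for all but countably many $s$. Otherwise $E=\partial_uE=0$ along an analytic curve on which $s$ is not constant. Then $\partial_sE$ vanishes on that curve too, so $\Xi(t)$ and $\Xi'(t)$ are dependent at $t=s+u$.

This never happens on the trigonometric branch. On the elliptic branch it forces $t$ to be a constant $t_0$ with $\theta_1(Nt_0|N\tau)=0$. Then $\mathcal A(t_0,u)$ vanishes on $M_0$ for all $u$, and by (P2) so does $\mathcal A(t_0+\pi\tau,u)$. But $\Xi(t_0)$ and $\Xi(t_0+\pi\tau)$ are independent, by (\ref{PAIR}) with $\tau$ replaced by $N\tau$. So $g_0=0$, a contradiction.

We fix a generic $s$. By (\ref{NORM}), the zeros of $f$ modulo $\Lambda$ are then simple and pairwise distinct modulo $\Lambda+\eta\mathbb Z$.

\subsection{Interpolation}

We next show that
\begin{equation}\label{INT}
A(u)m=\sum_{i=1}^n\psi_i(u;s,x)\otimes m_i ,
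\end{equation}
where $m_i$ is the vector attached to the $i$-th zero of $f$ and the $\psi_i$ are explicit.

$\bullet$ The elliptic branch

Let $x_1,\dots,x_n$ represent the zeros, and put $m_i=m_{x_i}$. The function $\vartheta(u)=e^{\ii u}\theta(u)$ has period $\pi$. We rescale $A(u)$ so that $f(u)=e^{-\ii u}\prod_j\vartheta(u-x_j)$, and define
\begin{equation}\label{PSIE}
\psi_i(u;s,x)=\phi^\perp(s+2x_i-u)\prod_{j\neq i}\frac{\vartheta(u-x_j)}{\vartheta(x_i-x_j)} .
\end{equation}
Under $u\to u+\omega$, each of the functions $A(u)m/f(u)$ and $\psi_i/f$ is multiplied by $\sigma^\omega$ and a scalar. The pairing of each with $\phi(s+u)$ is constant in $u$, so this scalar is the inverse of the multiplier of $\phi(s+u)$. (If the constant vanishes for some $\psi_i$, use continuity in $x_i$.)

The two sides of (\ref{INT}) agree at every $x_i$. Their difference, divided by $f$, is therefore entire, and its components are theta functions of order $-2$ for the lattice $2\Lambda$. It vanishes, which proves (\ref{INT}) and shows that $n\geq1$.

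$\bullet$ The trigonometric branch

Here $e^{\ii u}a_s(u)=e^{\ii s}z\alpha(z)+\beta(z)$. Since $\alpha_\infty$ is invertible, $e^{\ii u}f$ is a polynomial in $z$ of degree $n=\deg\alpha+1$. Its non-zero roots are $z_i=e^{2\ii x_i}$, and $m_{x_i}=\alpha(z_i)m$.

There may also be a root at $z=0$. If $\beta(0)\neq0$, the first expression in (\ref{SPOL}) gives $q\beta(0)\alpha=\alpha\beta(0)$, so $\beta(0)$ is invertible and there is no such root. If $\beta(0)=0$, the root is simple for generic $s$, because $e^{\ii s}\alpha(0)+\beta'(0)$ is then invertible. We count it among the $z_i$ and again put $m_i=\alpha(z_i)m$.

Properties (D2) and (D3) extend to this root, with the shift $x_i\to x_i-\eta$ read as $z_i\to q^{-2}z_i$. Indeed, $\beta\alpha(0)=q\alpha(0)\beta$ shows that $\alpha(0)m$ is $(s+\eta)$-separated with profile $f$, and the values of $\alpha$ commute. Lagrange interpolation of $\alpha$ and $\beta$ now gives (\ref{INT}) with
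\begin{equation}\label{PSIT}
\psi_i(u;s,x)=\left(1,-z_ie^{\ii(s-u)}\right)\prod_{j\neq i}\frac{z-z_j}{z_i-z_j} .
\end{equation}

On both branches we can iterate. By (D2) and (D3) there are non-zero vectors $m^{(r)}$, $r\in\mathbb N^n$, such that $m^{(0)}=m$ and $m^{(r)}$ is $(s+|r|\eta)$-separated with zeros $x_i-r_i\eta$. Here $|r|=\sum r_i$. With $\epsilon_i$ the unit vectors, they satisfy
\begin{equation}\label{LAT}
A(u)m^{(r)}=\sum_i\psi_i(u;s+|r|\eta,x-r\eta)\otimes m^{(r+\epsilon_i)} .
\end{equation}

Applying $N$ successive steps at the $i$-th zero shows that $m^{(r+N\epsilon_i)}$ is a multiple of $\mathcal A(t,x_i-r_i\eta)m^{(r)}$ for generic $t$. By (\ref{CENT}) it is a multiple of $Z_{|r|}m^{(r)}$. This also holds for a root at $z=0$, since $\prod_l\alpha(q^{-2l}z)$ is, up to sign, the coefficient of $e^{\ii Nt}$ in $\mathcal A$. Hence
\[
m^{(r+N\epsilon_i)}=\gamma_i(r)\,m^{(r+N\epsilon_1)},\qquad\gamma_i(r)\neq0 .
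\]
The functions $\psi_l$ are unchanged when any $x_i$ moves by $N\eta$. Applying $A(u)$ to the last equation, at the $l$-th zero, therefore gives $\gamma_i(r+\epsilon_l)=\gamma_i(r)$. So the $\gamma_i$ are constants. Choose $c_i$ with $c_i^N=\gamma_i$. The vector $|r\rangle=m^{(r)}/\prod_ic_i^{r_i}$ then depends only on $|r|$ and on $r$ modulo $N$.

For large $\ell$, normality and (\ref{LAT}) show that the vectors with $|r|=\ell$ span $M_\ell$. They fall into $N^{n-1}$ classes modulo $N$, and different classes have non-proportional profiles. They thus form a basis, and $\dim M_\ell=N^{n-1}$.

\section{The Exact Eigenstates}\label{res}

We can now write down the tensors. Let $N$ be finite and $n\geq1$. The space $M_\ell$, $\ell\in\mathbb Z/2N$, has a basis $|r\rangle$ labelled by the $r\in(\mathbb Z/N)^n$ with $\sum r_i\equiv\ell$ modulo $N$. The tensor depends on a complex number $s$, on non-zero numbers $c_1,\dots,c_n$, and on $n$ nodes.

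$\bullet$ The elliptic branch

The nodes $x_1,\dots,x_n$ are distinct modulo $\Lambda+\eta\mathbb Z$. With $x_i'=x_i-r_i\eta$,
\begin{equation}\label{AE}
A|r\rangle=\sum_{i=1}^nc_i\begin{pmatrix}\theta_3(s+\ell\eta+2x_i'\,|\,2\tau)\\-\theta_2(s+\ell\eta+2x_i'\,|\,2\tau)\end{pmatrix}\prod_{j\neq i}\frac{\vartheta(-x_j')}{\vartheta(x_i'-x_j')}\;|r+\epsilon_i\rangle .
\end{equation}

$\bullet$ The trigonometric branch

The nodes $z_1,\dots,z_n$ have distinct $N$-th powers, and one of them may be zero. With $z_i'=q^{-2r_i}z_i$,
\begin{equation}\label{AT}
A|r\rangle=\sum_{i=1}^nc_i\begin{pmatrix}1\\-e^{\ii s}q^\ell z_i'\end{pmatrix}\prod_{j\neq i}\frac{1-z_j'}{z_i'-z_j'}\;|r+\epsilon_i\rangle .
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{Let the couplings be real, with at most one of them zero, and normalized as in Section \ref{chain}.}

\emph{(i) Let $N=\infty$. On the elliptic branch there is no normal eigenstate. On the trigonometric branch there are only the two states polarized along the $z$ axis. On the rational branch there are only the states $v^{\otimes L}$, $v\in V$.}

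\emph{(ii) Let $N$ be finite. Every normal eigenstate is given by (\ref{AE}) or (\ref{AT}) for some $n$, up to scalars, changes of basis in the $M_\ell$ and, on the trigonometric branch, spin reversal. All its bond dimensions equal $N^{n-1}$. Conversely, every tensor (\ref{AE}) or (\ref{AT}) satisfies (\ref{ENERGY}) whenever $2N$ divides $L$, and for each $n$ it is normal for generic parameters.}

\emph{(iii) Every normal eigenstate has energy $L\theta'(\eta)/\theta'(0)$. On the elliptic branch its period satisfies $p\eta\in2\Lambda$, so that $p\geq3$.}

\emph{(iv) Suppose that an arbitrary periodic tensor, not necessarily normal, gives an eigenvector $\Psi_L$ for infinitely many $L$. For all but finitely many of these $L$, $\Psi_L$ is a linear combination of normal eigenstates.}

\medskip
Part (i) was proved in Section \ref{inf}. Part (iii) is (\ref{ENERGY}) together with (\ref{ABEL}). The first half of (ii) is (\ref{LAT}) at $u=0$. By (N2), the changes of basis are periodic up to scalars, so the vectors (\ref{MPS}) are proportional whenever $L$ is divisible by both periods. The converse in (ii) is proved in Appendix B, and (iv) in Appendix C.

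For $n=1$ we recover the spin helices, and (\ref{AT}) with $z_1=0$ is the ferromagnet. All normal tensors with $n\geq2$ are entangled. The parametrization is redundant, because any generic value of $s$ can be used for a given state. The difference operators (\ref{LAT}) are of the kind that occurs in functional realizations of elliptic algebras \cite{ODE}. What the theorem adds is that their finite quotients exhaust the matrix product eigenstates.

\section{Conclusions}\label{con}

We have classified the eigenstates of the XYZ chain that have the form (\ref{MPS}). The local equation (\ref{DEHP}) extends to the exchange relation (\ref{ZF}), and finite dimensionality fixes the scalar factor in it. On the elliptic branch this already requires $\eta$ to be a torsion point. The separated relations (\ref{S}) then determine the tensor. As a result the bond dimensions are powers of $N$, only one energy occurs, and a fully anisotropic chain has no normal eigenstate of period one or two.

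The construction of Section \ref{order} needs only a regular $\mathrm R$-matrix whose transfer matrices are simultaneously diagonalizable, so it is available for other chains. We have not treated complex couplings, states with a boundary matrix, or states whose bond dimension grows with the length. In particular, our results do not decide which eigenstates obey an area law for the entanglement entropy.

\section*{Appendix A: The Local Equation}

We prove (N4) with the gauge fixing used for tangent vectors of matrix product states \cite{HOV}. Assume (N3) and put $Z^b=\sum_aA^{a\dagger}X^{ab}$. Since the eigenvalue $1$ of $\mathbb E$ is simple, there are $W$ and $\varepsilon$ with
\[
W-\mathbb E(W)+\varepsilon=\sum_aA^{a\dagger}Z^a .
\]
With $Y=Z+(W-\varepsilon)A$ we have $\sum_aA^{a\dagger}Y^a=W$. The tensor $\tilde X=X+YA-AY-\varepsilon AA$ then satisfies
\[
\sum_aA^{a\dagger}\tilde X^{ab}=0 .
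\]
Moreover $\Phi_L(\tilde X)=\Phi_L(X)-\varepsilon L\Psi_L$.

Consider the scalar products among $\Psi_L$ and the $L$ terms of $\Phi_L(\tilde X)$. Each contains an arc of at least $L/2-2$ sites without insertions. Up to an exponentially small error, this arc can be replaced by the identity on one side and by the positive definite fixed point $\varrho$ of the adjoint of $\mathbb E$ on the other. We normalize $\varrho$ to have trace one on each $M_j$.

The gauge condition then kills the overlaps with $\Psi_L$ and the overlaps between different insertions. Hence $\|\Psi_L\|\to1$, $\langle\Psi_L,\Phi_L(\tilde X)\rangle\to0$ and
\[
\|\Phi_L(\tilde X)\|^2=\frac Lp\sum_{a,b}\tr_M\left[\tilde X^{ab}\varrho\,\tilde X^{ab\dagger}\right]+o(1).
\]
If $\Phi_L(\tilde X)\in\mathbb C\Psi_L$ for infinitely many $L$, it follows that $\tilde X=0$.

\section*{Appendix B: The Explicit Tensors}

Let $A(u)$ be the family obtained from (\ref{AE}) or (\ref{AT}) by using $\psi_i(u)$ in place of $\psi_i(0)$, as in (\ref{LAT}).

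$\bullet$ The exchange relation

We begin with the elliptic branch. For generic $w$ the vectors $\phi(s+\eta)\otimes\phi(s-w)$ span $V\otimes V$, and $\phi$ is even. So $(S_+)$ implies (\ref{ZF}).

It is enough to check $(S_+)$ with labels $r\in\mathbb Z^n$. There the $c_i$ can be removed, and $\vartheta$ replaced by $\theta$, by rescaling $A(u)$ and the basis vectors. Apply $a(t+u,u)a(t+\eta+v,v)$ to a basis vector whose current parameters are $s$ and $x$, and put $\delta=(t-s-\eta)/2$.

By (\ref{PAIR}), the coefficient of $|r+2\epsilon_i\rangle$ depends on $u$ and $v$ through
\[
\theta(u-x_i+\delta+\eta)\,\theta(v-x_i+\delta+\eta)\prod_{j\neq i}\theta(u-x_j)\theta(v-x_j),
\]
which is symmetric. For $l\neq i$, the coefficient of $|r+\epsilon_i+\epsilon_l\rangle$ is a symmetric factor times
\[
G(u,v)=\frac{\theta(v-x_i+\delta+\eta)\,\theta(v-x_l)\,\theta(u-x_l+\delta)\,\theta(u-x_i+\eta)}{\theta(x_i-x_l)\,\theta(x_l-x_i+\eta)}+(i\leftrightarrow l).
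\]
In each variable, $G$ lies in the same two-dimensional space of theta functions of order two. Therefore
\[
G(u,v)-G(v,u)=C\,\theta(u-v)\,\theta(u+v-x_i-x_l+\delta+\eta).
\]
Since $G(x_l,x_i)=\theta(\delta)\theta(\delta+\eta)=G(x_i,x_l)$, we get $C=0$. This proves (\ref{ZF}), and with it (\ref{ENERGY}).

Now replace $s$ by $s-\pi\tau/2$ and let $\tau\to\ii\infty$. Then (\ref{PSIE}) tends to (\ref{PSIT}), and the normalized $\mathrm R$-matrix tends to the six-vertex one. This gives the trigonometric case, and a vanishing node follows by continuity.

$\bullet$ Normality

For generic parameters all the operators $a_{s+l\eta}(0)$ are invertible, since this is true for $c=(1,0,\dots,0)$ with generic $s$ and nodes. Put $s_\ell=s+\ell\eta$. By (\ref{PAIR}), the basis vectors of $M_\ell$ are $s_\ell$-separated, with pairwise non-proportional profiles $f_r$. Applying (D1) $2N$ times shows that
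\[
\Pi_\ell(u)=a_{s_\ell-(2N-1)\eta}(u)\cdots a_{s_\ell}(u)
\]
acts on $M_\ell$ diagonally, with entries $y_rf_r(u)^{2N}$ and constants $y_r\neq0$. For generic $u$ these entries have distinct moduli, and all the vectors $\psi_i$ are non-zero.

A graded subspace invariant under $A(u)$ is then spanned by basis vectors. If it contains $|r\rangle$, it contains every $|r+\epsilon_i\rangle$. So the products of $2N$ components of $A(u)$ act irreducibly on $M_0$. If they did not form a normal tensor, they would be simultaneously similar to their multiples by a root of unity different from $1$ \cite{FNW,CPSV}. The spectrum of $\Pi_0(u)$ excludes this.

Hence $A(u)$ is normal. Up to scalars it is the tensor $A(0)$ with parameters $s+u$ and $x_i-u$. Normality is the non-vanishing of a determinant, so it holds for generic parameters.

\section*{Appendix C: Tensors That Are Not Normal}

By the canonical form of matrix product states \cite{CPSV}, $\Psi_L=\sum_\nu C_\nu(L)\Psi_L^{(\nu)}$. Here $\nu$ runs over a fixed finite set of inequivalent normal tensors, inequivalent translates are counted separately, and only those whose period divides $L$ contribute. On a sufficiently long interval, the supports of the $\Psi^{(\nu)}_L$ are linearly independent subspaces.

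Fix $\nu$ and three such intervals, no two of them adjacent. Let $Q_i$ act on the $i$-th interval, as the identity on the support of $\Psi_L^{(\nu)}$ and as zero on the other supports. Put
\[
Q=Q_1Q_2+Q_2Q_3+Q_1Q_3-2Q_1Q_2Q_3 .
\]
Each term $h_{j,j+1}$ touches at most one interval. So $Q$ fixes $\Psi_L^{(\nu)}$ and $h_{j,j+1}\Psi_L^{(\nu)}$, and it annihilates the corresponding vectors of the other components.

Applying $Q$ to $(\mathrm H-E)\Psi_L=0$ gives $C_\nu(L)(\mathrm H-E)\Psi_L^{(\nu)}=0$. Every component that occurs for infinitely many of the given $L$ is thus a normal eigenstate. The remaining components are absent for large $L$, which proves (iv).

\end{document}
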